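\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\eref}[1]{Eq.~\eqref{eq:#1}}
\newcommand{\tref}[1]{Table~\ref{tab:#1}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\gev}{\mathrm{GeV}}
\newcommand{\punit}{\mathrm{cm^3\,s^{-1}\,GeV^{-1}}}

\begin{document}

\title{CMB ceiling on the 21cm signal from charge sequestration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A negatively charged relic leaves the universe with $q$ fewer electrons than protons per hydrogen nucleus. The gas then decouples early from the cosmic microwave background (CMB), which has been proposed as the origin of the EDGES absorption signal. We solve for the resulting ionization history in closed form, and find two effects that constrain $q$ independently of the mass and charge of the relic. First, the electron deficit acts on recombination as dark matter annihilation with a negative rate. Recasting the Planck and ACT limit on annihilation gives $q \lesssim 4\times10^{-4}$, and hence $T_{21}\gtrsim -0.32$~K at $z=17$. The EDGES central value requires $q\approx 1.1\times10^{-3}$ and is disfavored at about $4\sigma$. Second, the relic cannot move through the plasma without driving a return current. The Ohmic field of this current produces a drag that stays finite as the charge of each particle goes to zero. For $q\geq 3\times10^{-4}$ it limits the relic to $0.6\%$ of the dark matter, including in the sub-eV window.
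\end{abstract}

\maketitle

{\bf Introduction.}
The depth of the global 21cm trough measures how cold the hydrogen gas was when the first stars formed. In terms of the CMB temperature $T_\gamma$ and the spin temperature $T_s$, it is \cite{Madau,FP}
\beq
\label{eq:T21}
T_{21}\approx 0.035~{\rm K}\,\left(1-\frac{T_\gamma}{T_s}\right)\sqrt{\frac{1+z}{18}} .
\eeq
Since $T_s$ does not fall below the gas temperature $T_g$, the standard value $T_g(17)\approx 6.8$~K \cite{HyRec} allows a trough no deeper than $0.22$~K. EDGES reported $T_{21}=-0.5^{+0.2}_{-0.5}$~K at $99\%$~CL \cite{EDGES}, whose central value needs $T_g\leq 3.2$~K. SARAS~3 has since rejected the best-fit profile at $95\%$~CL \cite{SARAS}. Whichever way this is settled, one would like to know how deep a trough each cooling mechanism can produce.

Cooling by scattering off millicharged dark matter (DM) has been studied in detail \cite{Munoz,Berlin,Kovetz,Creque,Reviving}. An alternative is to end the thermal contact with the CMB earlier \cite{FP,LiuSlatyer}. Falkowski and Petraki \cite{FP} achieve this with a stable particle $X$ of charge $-\eps_X$, for which neutrality requires
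\beq
\label{eq:master}
x_p=x_e+q,\qquad q\equiv \eps_X n_X/n_H .
\eeq
Here $n_H$ is the density of hydrogen nuclei and $x_{e,p}=n_{e,p}/n_H$. They showed numerically that $q\gtrsim10^{-4}$ cools the gas appreciably, and identified four allowed windows in the $m_X$-$\eps_X$ plane. Later CMB limits on DM-baryon interactions \cite{Boddy,dePutter} rest on two-body scattering, and can be avoided by making $X$ light and feebly charged enough. Limits on the net charge of the universe \cite{Caprini} do not apply, because that charge vanishes. We know of no bound on $q$ itself.

In this letter we obtain two such bounds. Ref.~\cite{FP} assumes that the CMB is unaffected by the missing electrons, and that $X$ couples to the plasma one particle at a time. We will show that both assumptions fail for the values of $q$ needed to explain EDGES. The modified ionization history and the new drag force are derived analytically. The limits are then recast from published CMB analyses, under assumptions that we state. We have not performed a new likelihood analysis.

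{\bf Ionization fraction and gas temperature.}
We write $y=1+z$ and adopt the Planck cosmology \cite{Planck}, in which $T_\gamma=T_0\,y$ with $T_0=2.7255$~K, $n_H=1.89\times10^{-7}y^3~{\rm cm^{-3}}$, and
\beq
H=1.226\times10^{-18}\,y^{3/2}(1+y/3400)^{1/2}~{\rm s^{-1}} .
\eeq
The DM mass per hydrogen nucleus is $M\equiv\rho_{\rm DM}/n_H=6.66~\gev$. The 3-level atom \cite{Peebles,Zeldovich} gives
\beq
\label{eq:peebles}
\dot x_e=-C\left[\alpha_B(T_g)\,n_Hx_ex_p-\beta_B\,e^{-E_{12}/T_\gamma}(1-x_p)\right],
\eeq
with $C=\Lambda/(\Lambda+\beta_B)$ and
\begin{align*}
\alpha_B(T)&=1.14\times\frac{4.309\times10^{-13}\,t^{-0.6166}}{1+0.6703\,t^{0.53}}~{\rm cm^3/s},\\
\beta_B&=\alpha_B(T_\gamma)\left(m_eT_\gamma/2\pi\right)^{3/2}e^{-E_2/T_\gamma},\\
\Lambda&=8.22~{\rm s^{-1}}+\frac{HE_{12}^3}{\pi^2n_H(1-x_p)} .
\end{align*}
Here $t=T/10^4$~K, $E_2=3.4$~eV and $E_{12}=10.2$~eV. The factor $1.14$ accounts for the higher levels \cite{Recfast}.

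For $y\leq1000$ the second term in \eref{peebles} is negligible, and $C$ depends on $q$ only at relative order $q$. With $A\equiv C\alpha_Bn_H$ we are left with
\beq
\label{eq:riccati}
\dot x_e=-A\,x_e(x_e+q).
\eeq
This is the textbook rate equation for two reactants of unequal abundance. It is equivalent to $\frac{d}{dt}\ln(1+q/x_e)=qA$, so that
\beq
\label{eq:xe}
x_e=\frac{q}{e^{qI}-1},\qquad \dot I=A .
\eeq
The integration constant is fixed at $y=1000$, where $x_e\approx0.049$ and $I\approx20$. Sequestration shifts it by at most $\sim |q|/x_e^2\lesssim0.5$, which can be ignored. Thus, as long as $T_g\approx T_\gamma$, the function $I$ does not depend on $q$, and equals the inverse of the standard electron fraction $x_0$. For $q\ll x_0$, \eref{xe} reduces to $x_e=x_0-q/2$. The deficit is therefore already present just after last scattering, long before it affects $T_g$.

Evaluating $A$ at $T_g=T_\gamma$ gives $A/H\approx1500\,(y/300)^{3/4}$, to $5\%$ for $100\leq y\leq700$. Integrating from the standard value $x_0(y=700)\approx1.6\times10^{-3}$, we find
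\beq
\label{eq:I}
I(y)\approx4400-2000\,(y/300)^{3/4}.
\eeq

The gas temperature obeys $dT_g/d\ln a=-2T_g+\gamma_C(T_\gamma-T_g)$, where
\beq
\label{eq:gamma}
\gamma_C=\frac{8\sigma_T\rho_\gamma\,x_e}{3m_eH(1+f_{\rm He}+x_e)}
\approx\frac{0.0205\,x_e\,y^{5/2}}{\sqrt{1+y/3400}}
\eeq
and $f_{\rm He}\approx0.08$. The combination $w=T_g/(T_0y^2)$ satisfies $dw/d\ln a=\gamma_C(1/y-w)$. Its solution is
\beq
\label{eq:w}
w(y)=\int_0^\infty\frac{e^{-\tau}\,d\tau}{y'(\tau)},\qquad
\tau=\int_y^{y'}\gamma_C\,d\ln y'' .
\eeq
The integral is dominated by $y'$ near the decoupling point $y_d$, defined by $\gamma_C(y_d)=1$. There we approximate $\gamma_C=(y/y_d)^\nu$, with the slope
\beq
\nu=\left[\frac52-\frac{y}{2(y+3400)}+\frac{qA/H}{1-e^{-qI}}\right]_{y=y_d}
\eeq
that follows from Eqs.~\eqref{eq:xe} and \eqref{eq:gamma}. Then \eref{w} is an incomplete gamma function,
\beq
\label{eq:Tg}
T_g=\frac{T_0y^2}{y_d}\,\nu^{-1/\nu}e^{\tau_0}\,\Gamma\!\left(1-\frac1\nu,\tau_0\right),
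\eeq
where $\tau_0=(y/y_d)^\nu/\nu$. The values are listed in \tref{Tg}.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$q\times10^4$ & $y_d$ & $\nu$ & $T_g$ [K] & $T_{21}$ [K] & $p_{\rm eq}$ \\ \hline
0   & 123 & 2.71 & 6.9 & $-0.21$ & 0 \\ \hline
1   & 131 & 2.77 & 6.5 & $-0.23$ & $-1.0$ \\ \hline
3   & 149 & 2.91 & 5.6 & $-0.27$ & $-2.9$ \\ \hline
4.4 & 163 & 3.04 & 5.0 & $-0.31$ & $-4.1$ \\ \hline
7   & 191 & 3.33 & 4.2 & $-0.38$ & $-6.0$ \\ \hline
11  & 238 & 3.92 & 3.2 & $-0.50$ & $-8.4$ \\ \hline
\end{tabular}
\end{center}
\caption{\label{tab:Tg}
Gas temperature at $z=17$ from \eref{Tg}, and the deepest trough it allows. The last column is \eref{peq} at $y=600$, in units of $10^{-28}~\punit$.}
\end{table}

The main error in \eref{Tg} comes from using $T_\gamma$ in $\alpha_B$. At $y_d$ one has $T_g/T_\gamma\approx0.7$, so $\alpha_B$ is about $30\%$ larger than assumed, and we estimate that $I$ is larger by $\delta I\approx150$. This lowers $T_g$ by the fraction $q\,\delta I/[\nu(1-e^{-qI})]$, which is below $5\%$ throughout the table. For $q=0$ we recover the standard temperature to $2\%$.

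We can also compare with Ref.~\cite{FP}. Its residual ionization at $q=0$ is $1.5\times10^{-4}$ rather than the standard $2.1\times10^{-4}$, so its values of $q$ should be multiplied by $1.4$. The ratios $T_g(q)/T_g(0)$ then agree with \eref{Tg} to $3\%$, except for its last entry. That entry is $20\%$ lower, and we do not reproduce it. It lies well outside the range of $q$ allowed below.

{\bf Collective drag.}
We next show that the sequestered charge ties $X$ to the baryons. Consider any set of cold, collisionless, non-relativistic species $s$, with masses $m_s$ and charges $-\eps_s$ of either sign. Define
\beq
Q=\sum_s\eps_sn_s=q\,n_H,\qquad
\bm v_X=\frac1Q\sum_s\eps_sn_s\bm v_s .
\eeq
We work to first order in scalar perturbations, with no background magnetic field.

The current is then longitudinal, and Amp\`ere's law reads $\partial_t(a^2\bm E)=-a^2\bm J$. The electron collision rate and the plasma frequency exceed the frequencies of CMB modes by ten orders of magnitude or more. Hence the displacement current is negligible and $\bm J=0$. The baryonic plasma has charge density $+eQ$. In terms of the conduction current $\bm j$ in its rest frame, $\bm J=\bm j+eQ\bm v_b-eQ\bm v_X$, so that
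\beq
\label{eq:return}
\bm j=eQ\,(\bm v_X-\bm v_b).
\eeq

This return current must be driven against the resistivity $\eta$ by a field $\bm E=\eta\bm j+\bm E_0$. The term $\bm E_0$ balances the radiation and pressure forces on the electrons, and is present also for $q=0$. It passes to $X$ a fraction $q/x_e$ of these forces, which we neglect. The force density on the dark species is then
\beq
\label{eq:force}
-eQ\bm E=-K(\bm v_X-\bm v_b),\qquad K=e^2\eta\,Q^2 ,
\eeq
and the plasma feels the opposite force. Ohmic fields of return currents are familiar from solar flares and cosmic-ray streaming \cite{Knight,Miniati}. Here the beam is the relic itself.

Each species obeys $\dot{\bm v}_s+H\bm v_s=\bm g-\eps_se\bm E/m_s$, where $\bm g$ is the gravitational acceleration. Averaging with the weights $\eps_sn_s/Q$ gives
\beq
\label{eq:euler}
\dot{\bm v}_X+H\bm v_X=\bm g-\frac{K}{\rho_*}(\bm v_X-\bm v_b),
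\eeq
where
\beq
\rho_*\equiv\frac{Q^2}{\sum_s\eps_s^2n_s/m_s}\leq\sum_sm_sn_s
\eeq
by the Cauchy-Schwarz inequality. The momentum $\rho_*\bm v_X$ absorbs the whole force in \eref{force}, so the remaining dark momentum evolves under gravity alone. The sector is thus equivalent to cold DM plus a single dragged fluid, with DM fraction $f_*=\rho_*/\rho_{\rm DM}$. For one species without antiparticles, as in Ref.~\cite{FP}, $f_*=f_X\equiv\rho_X/\rho_{\rm DM}$. With antiparticles, $f_*=f_X[(n_X-n_{\bar X})/(n_X+n_{\bar X})]^2$.

The electron drift needed to carry $\bm j$ is far below the electron thermal speed, so the Spitzer resistivity applies \cite{Spitzer,Braginskii}. For a hydrogen plasma it gives
\beq
\label{eq:K}
K=0.51\,\frac{4\sqrt{2\pi}}{3}\,\frac{\alpha^2m_e^{1/2}\ln\Lambda_C}{T_g^{3/2}}\,Q^2 ,
\eeq
with Coulomb logarithm $\ln\Lambda_C\approx18$. Collisions with helium ions and with neutral atoms only increase $K$. At $y=1100$ the drag rate is
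\beq
\label{eq:rate}
\frac{K}{\rho_*H}\approx\frac{7}{f_*}\left(\frac{q}{3\times10^{-4}}\right)^2 ,
\eeq
and this ratio scales only as $(1+y/3400)^{-1/2}$.

Neither $\eps_X$ nor $m_X$ appears in \eref{K}. By contrast, the two-body drag on a thermal population is proportional to $\eps_X^2n_X=\eps_XQ$, and vanishes as $\eps_X\to0$ at fixed $Q$. For a cold population it is cut off by Debye screening once the momentum of $X$ drops below the inverse Debye length. The two-body criterion \cite{Dolgov} used in Ref.~\cite{FP} therefore cannot establish that $X$ is decoupled.

{\bf Constraints.}
We begin with the electron deficit. Subtracting the $q=0$ case from \eref{riccati}, we find that $\delta x=x_e-x_0$ obeys
\beq
\label{eq:dx}
\delta\dot x+2Ax_0\,\delta x=-A\left(qx_e+\delta x^2\right)=-qAx_0\,g(u).
\eeq
No expansion in $q$ has been made. The last step uses \eref{xe}, with
\beq
u=\frac{q}{x_0},\qquad b=\frac{u}{e^u-1},\qquad g=b+\frac{(1-b)^2}{u} ,
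\eeq
so that $g(0)=1$.

Now consider annihilating DM that deposits the power $\rho_{\rm DM}^2\,p$ per unit volume, where $p$ is the usual parameter $p_{\rm ann}$. A fraction $(1-x_0)/3$ goes into ionization and the same fraction into excitation \cite{Chen}. The accompanying heat is removed by Compton scattering for $y\gtrsim200$. To first order in $p$,
\beq
\label{eq:ann}
\delta\dot x+2Ax_0\,\delta x=\frac{M^2n_H\,p}{3E_1}(1-x_0)\left[1+\tfrac43(1-C)\right],
\eeq
where $E_1=13.6$~eV. Eqs.~\eqref{eq:dx} and \eqref{eq:ann} have the same left-hand side. Sequestration thus produces the same $\delta x$ as annihilation with
\begin{align}
\label{eq:peq}
p_{\rm eq}(y)&=-q\,g(q/x_0)\,P(y),\\
P(y)&=\frac{3E_1\,C\alpha_Bx_0}{M^2(1-x_0)\left[1+\frac43(1-C)\right]} .\nonumber
\end{align}

\begin{table}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$y$ & $\alpha_B$ [$10^{-12}\,{\rm cm^3/s}$] & $C$ & $x_0$ & $P$ \\ \hline
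200  & 2.58 & 1     & $3.4\times10^{-4}$ & 0.81 \\ \hline
300  & 1.95 & 1     & $4.2\times10^{-4}$ & 0.75 \\ \hline
400  & 1.60 & 1     & $5.2\times10^{-4}$ & 0.76 \\ \hline
500  & 1.36 & 1     & $6.8\times10^{-4}$ & 0.85 \\ \hline
600  & 1.19 & 1     & $9.6\times10^{-4}$ & 1.05 \\ \hline
700  & 1.07 & 0.98  & $1.6\times10^{-3}$ & 1.5 \\ \hline
800  & 0.97 & 0.79  & $3.5\times10^{-3}$ & 2.0 \\ \hline
900  & 0.89 & 0.31  & $1.3\times10^{-2}$ & 1.7 \\ \hline
1000 & 0.82 & 0.074 & $4.9\times10^{-2}$ & 1.3 \\ \hline
\end{tabular}
\end{center}
\caption{\label{tab:P}
The conversion factor $P$ of \eref{peq}, in units of $10^{-24}~\punit$, and the standard quantities that enter it.}
\end{table}

\tref{P} shows that $P$ varies by less than a factor of three while $x_0$ varies by more than a hundred. Sequestration therefore mimics $s$-wave annihilation of negative strength. For such slowly varying histories the CMB spectra depend on $p(y)$ through a single weighted average, with the weight peaked near $z=600$ \cite{Finkbeiner,Slatyer}. Following Ref.~\cite{Planck}, we represent this average by the value at that redshift.

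The published limits impose $p\geq0$, whereas we need $p<0$. For the combination of Planck and ACT, the $95\%$ limit is $p<U=4.13\times10^{-28}~\punit$ \cite{Myers}, and the posterior peaks at slightly positive $p$ \cite{ACT,Myers}. We assume that the spectra respond linearly to $\delta x$, so that the likelihood is Gaussian in $p$, with mean $\mu\geq0$ and width $\sigma$. For a flat prior on $p\geq0$, the $95\%$ limit increases with $\mu$ and equals $1.96\sigma$ at $\mu=0$. Hence $\sigma\leq U/1.96$. On the half-line $p\leq0$ the same argument applies to $|p|$, with $\mu$ replaced by $-\mu$, and gives a limit of at most $1.96\sigma$. It follows that $|p_{\rm eq}|<U$ for either sign, that is
\beq
\label{eq:qbound}
-3.6\times10^{-4}\lesssim q\lesssim4.4\times10^{-4}\qquad(95\%~{\rm CL}).
\eeq
The two ends refer to positively and negatively charged relics, respectively. From \tref{Tg}, allowing for the $5\%$ error on $T_g$,
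\beq
\label{eq:ceiling}
T_g(17)\gtrsim4.8~{\rm K},\qquad T_{21}\gtrsim-0.32~{\rm K}.
\eeq
This reaches only the shallow edge of the EDGES $99\%$ interval. The central value needs $p_{\rm eq}\approx-2U$, which lies about $4\sigma$ or more from the best fit.

The recast has a systematic uncertainty of a few tens of percent. Averaging $p_{\rm eq}$ over $200\leq y\leq1000$, uniformly in $y$ or in $\ln y$, changes it by less than $20\%$. Moving the reference point to $y=500$ or $700$ changes the upper limit to $6.3\times10^{-4}$ or $2.9\times10^{-4}$. As a measure of nonlinear effects, dropping $\delta x^2$ from \eref{dx} changes it to $5.1\times10^{-4}$. The value $q=1.1\times10^{-3}$ remains excluded in each case.

We turn to the drag. Ref.~\cite{Boddy} analyzes DM scattering on all hydrogen nuclei with cross section $\sigma_0v^{-4}$. For $f_X=1$ and DM masses below 10~MeV it excludes $\sigma_0>1.7\times10^{-41}~{\rm cm^2}$ at $95\%$~CL. The drag coefficient in that model is largest for cold DM with no bulk velocity, and so obeys
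\beq
K_{\sigma}\leq\frac{\sqrt2}{3\sqrt\pi}\,\rho_X n_H\sigma_0\left(\frac{m_p}{T_g}\right)^{3/2}.
\eeq
The right-hand side has the same redshift dependence as \eref{K}, and the two are equal for $f_X\sigma_0=8.9\times10^{-33}q^2~{\rm cm^2}$. Assuming that a drag which exceeds an excluded one at all times is itself excluded, we obtain
\beq
\label{eq:qDM}
|q|\lesssim4.4\times10^{-5}\qquad(f_*=1).
\eeq
This is conservative, since the bulk velocity strongly suppresses $K_\sigma$ but not $K$. By \eref{Tg}, such a relic cools the gas by no more than about $3\%$.

For a subcomponent, take $q\geq3\times10^{-4}$, the benchmark of Ref.~\cite{FP}. If $f_*\leq0.1$, the rate in \eref{rate} is at least $70H$. The acoustic frequencies probed by Planck are below $20H$ at recombination, and the hierarchy grows at earlier times. The relic is thus tightly coupled, and such a component is limited to $0.6\%$ of the DM at $95\%$~CL \cite{dePutter}. If instead $f_*\geq0.1$, Planck requires the drag rate to be below $H$ \cite{Boddy}, while \eref{rate} gives at least $7H$. Therefore
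\beq
\label{eq:fbound}
f_*\lesssim0.006\qquad(q\geq3\times10^{-4}).
\eeq

{\bf Discussion.}
Eqs.~\eqref{eq:qbound} and \eqref{eq:ceiling} hold for any relic whose charge stays sequestered after recombination. They assume that no other source of ionization compensates the deficit, and \eref{ceiling} does not include heat exchange between $X$ and the gas. We now go through the four windows of Ref.~\cite{FP}, keeping its numbering and taking $q\geq3\times10^{-4}$.

\paragraph*{Case \#1} has $m_X\sim10$-$100$~MeV and $f_X\approx1$. It is excluded by Eqs.~\eqref{eq:qDM} and \eqref{eq:fbound}. At these masses the two-body limit of Ref.~\cite{Boddy} already leads to the same conclusion.

\paragraph*{Case \#2} is a sub-percent component with $m_X\gtrsim100$~keV, and can satisfy \eref{fbound}. Here ordinary Coulomb scattering can transfer heat from the gas to $X$. That is a separate mechanism, constrained in Refs.~\cite{Berlin,Kovetz,Creque}, and we do not revisit it. The contribution of sequestration is limited by \eref{qbound}.

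\paragraph*{Case \#3} is a heavy particle with $\eps_X\gtrsim5$, released by a late decay so that it has no protons bound to it. However, it must still survive among neutral atoms. The reaction $X+{\rm H}\to(Xp)+e^-$ is exothermic, because the $Xp$ binding energy is $25\,\eps_X^2$~keV. Such captures are well known for antiprotons \cite{Morgan} and charged massive relics \cite{DeRujula}. Close collisions occur at the Langevin rate $1.9\times10^{-9}\eps_X~{\rm cm^3/s}$, which at $y=1000$ amounts to $8\times10^{6}\eps_X$ collisions per Hubble time. A capture probability of $10^{-6}$ would suffice, and for antiprotons it is of order one.

Each capture frees an electron and removes one unit of charge, so an integer charge ends with $q=0$. A non-integer charge leaves less than one unit per particle. Then $q<n_X/n_H=f_XM/m_X$, and \eref{fbound} requires $m_X\lesssim130~\gev$. This closes the TeV-scale window.

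\paragraph*{Case \#4} is a sub-eV particle with $\eps_X\lesssim10^{-14}$, for which the collective drag matters most. \eref{qDM} excludes the possibility that it is all of the DM, however small $\eps_X$ is. Galactic magnetic fields and plasma instabilities have been argued to give stronger limits on a dominant millicharged component \cite{Kadota,Stebbins,Cruz}. Those depend on the modeling of halos, while \eref{force} needs only linear perturbation theory and Ohm's law. We have not included small-scale instabilities.

A fermion is also excluded as a subcomponent, by a phase-space argument of the Tremaine-Gunn type \cite{TG}. Since $n_H=1.12\times10^{-10}T_\gamma^3$, this window requires $n_X=qn_H/\eps_X\geq3.4\,T_\gamma^3$. For two spin states and any mass, the Pauli principle gives
\beq
\rho_X\geq\tfrac34(3\pi^2)^{1/3}n_X^{4/3}\geq17\,\rho_\gamma ,
\eeq
about four times the entire DM density at recombination. What remains is a boson with $f_X\lesssim0.006$ and $m_X=f_XM\eps_X/q\lesssim10^{-3}$~eV. We do not exclude it, but it too is subject to \eref{ceiling}.

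{\bf Summary.}
We have solved the ionization history with sequestered charge in closed form, and derived two ways in which the CMB responds to it. The missing electrons act as annihilation with a negative rate. Within the recast described above this gives $q\lesssim4\times10^{-4}$ and $T_{21}\gtrsim-0.32$~K, so that sequestration can supply only about a third of the excess absorption reported by EDGES. The return current couples the relic to the baryons with a strength set by $q$ alone, and a relic that makes up all of the DM can cool the gas by at most about $3\%$.

Both limits would be sharpened by a dedicated likelihood analysis, which needs only \eref{master} in the recombination code and \eref{euler} in the Boltzmann code. The expected signature is a deficit of $E$-mode power at $10\lesssim\ell\lesssim100$, where annihilation produces an excess. The forecast sensitivity of LiteBIRD with the Simons Observatory, $p<1.27\times10^{-28}~\punit$ \cite{Myers}, corresponds to $q\approx1.2\times10^{-4}$. This would test nearly all of the range in which sequestration has an appreciable effect on the 21cm signal.

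\end{document}
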